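# Territory covered by $N$ random walkers on the mean-field percolation aggregate. The complete asymptotic series

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean number $S_N(t)$ of distinct sites visited up to time $t$ by $N$ independent walkers with a common origin is obtained for the incipient percolation aggregate of the Bethe lattice, with no assumption on the fluctuations of the disorder. We prove that, throughout the regime $t\gg\ln N$, $S_N(t)$ is asymptotic to an explicit multiple of $t^{2/3}\mathcal S_N$, where $\mathcal S_N$ is a universal sequence. This sequence has an asymptotic series to every order, with main term $(\ln N/c)^{4/3}$. The series has the form proposed by Acedo and Yuste, but not their coefficients, because the mortality function is not narrowly distributed in chemical space. Its disorder average gives a main term that is strictly too large. Its typical value gives the right main term but misses a first-order correction. Both $c$ and this correction are expressed through two ordinary differential equations without parameters. The same sequence $\mathcal S_N$ governs large critical clusters of high-dimensional Euclidean lattices.

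## I. INTRODUCTION

Acedo and Yuste [1] proposed an asymptotic series for the territory covered by many walkers on a stochastic fractal, and tested it by simulation on two-dimensional percolation clusters. Here we derive the series for mean-field percolation, where the average over the disorder can be controlled to all orders.

Let $h_t(\mathbf r)$ be the mortality function, i.e., the probability that one walker has visited site $\mathbf r$ by time $t$ on a given aggregate. The territory is

$$S_N(t)=\Big\langle\sum_{\mathbf r}\big\{1-[1-h_t(\mathbf r)]^N\big\}\Big\rangle, \tag{1}$$

where brackets denote the average over aggregates. Havlin *et al.* [2] estimated it in terms of the Euclidean distance. Dräger and Klafter [3] used the chemical distance $\ell$ and predicted $S_N(t)\propto t^{d_s/2}(\ln N)^\beta$. Here $\beta=d_\ell/v$ and $v=d_w^\ell/(d_w^\ell-1)$, with $d_\ell$ and $d_w^\ell$ the chemical volume and walk dimensions.

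Reference [1] went further by assuming that $h_t$ is narrowly distributed at fixed $\ell$, so that it can be replaced by its average. Suppose that the volume grows as $V_0\ell^{d_\ell}$ and that $\langle h_t\rangle\approx A\xi^{-\mu v}e^{-c\xi^v}$, where $\xi=\ell/\ell_t$ and $\ell_t$ is the diffusion length. The result is then

$$S_N(t)\approx V_0\ell_t^{d_\ell}\Big(\frac{\ln N}{c}\Big)^{\beta}\Big[1-\beta\sum_{n\ge1}\ln^{-n}N\sum_{m=0}^ns_m^{(n)}\ln^m\ln N\Big], \tag{2}$$

$$s_1^{(1)}=\mu,\qquad s_0^{(1)}=-(\gamma+\ln A+\mu\ln c), \tag{3}$$

with $\gamma$ the Euler constant. The approach was later applied to order statistics and trapping [4].

By Jensen's inequality, replacing $h_t$ by its average can only increase Eq. (1), and there is reason to expect that the increase matters. Typical and averaged tails are known to differ for one-dimensional walks in random environments [5] and on the planar uniform spanning tree [6]. For percolation, the rigorous results include subdiffusion and propagator bounds on trees [7], and the recent scaling limits in high dimensions [8,9] and in the plane [10]. We know of no published proof of a series like Eq. (2) for any percolation cluster.

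Section II states the results. In Sec. III we analyze the mortality function and determine the constants. Section IV derives the territory on the Bethe lattice, and Sec. V extends it to high-dimensional lattices. Section VI is a summary.

## II. TERRITORY COVERED BY $N$ RANDOM WALKERS ON THE MEAN-FIELD AGGREGATE

Consider a Bethe lattice of coordination number $b\ge3$, and let $p=1/(b-1)$. The incipient aggregate [7] is obtained by opening a uniformly chosen infinite ray from the origin, and opening every other bond independently with probability $p$. The walkers are blind ants: at each step they select one of the $b$ bonds and cross it if it is open. We set

$$\sigma^2=1-p,\qquad V_0=\sigma^2/2,\qquad \ell_t=(t/bV_0)^{1/3}.$$

The exponents are $d_\ell=2$, $v=3/2$ and $\beta=4/3$. A constant factor in $\ell_t$ rescales $c$ and $A$ but does not alter Eqs. (2) and (3).

Let $\Psi$ and $f$ be the solutions on $q>0$, shown below to exist and to be unique, of

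$$q\Psi''=\Psi^2-q,\quad 0\le\Psi\le\sqrt q;\qquad\quad qf''=2\Psi f,\quad f(0)=1,\ f(\infty)=0. \tag{4}$$

Define

$$\kappa=-f'(0),\qquad c=2\Big(\frac\kappa3\Big)^{3/2},\qquad \rho=\frac3\kappa\int_0^\infty f\,(f'+\kappa f)\,\frac{dq}q . \tag{5}$$

Let $\kappa_a$ be the lowest eigenvalue of $-\partial_q\,q\,\partial_q+2\Psi$ on functions regular at $q=0$, and put $c_a=2(\kappa_a/3)^{3/2}$.

**Result 1.** As $t\to\infty$, the mortality function of a typical site at distance $\xi\ell_t$ converges in law to a variable $H(\xi)$ that does not depend on $b$. There is a constant $A>0$ such that, as $\xi\to\infty$,

$$e^{\langle\ln H\rangle}\sim A\,\xi^{-3/4}e^{-c\xi^{3/2}},\qquad \operatorname{Var}\ln H\sim\rho\,c\,\xi^{3/2},\qquad -\ln\langle H\rangle\sim c_a\xi^{3/2}. \tag{6}$$

Moreover, $\rho>0$ and $0<c_a<c$.

**Result 2.** There are numbers $\mathcal S_N$, independent of $b$, such that

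$$S_N(t)=V_0\ell_t^2\,\mathcal S_N\,[1+o(1)] \tag{7}$$

uniformly in $N$ as $t/\ln(N+1)\to\infty$. For every $J$, as $N\to\infty$,

$$\mathcal S_N=\Big(\frac{\ln N}c\Big)^{4/3}\Big[1-\frac43\sum_{n=1}^J\ln^{-n}N\sum_{m=0}^ns_m^{(n)}\ln^m\ln N+O\Big(\frac{\ln^{J+1}\ln N}{\ln^{J+1}N}\Big)\Big]. \tag{8}$$

The coefficients are constants, the first being

$$s_1^{(1)}=\tfrac12,\qquad s_0^{(1)}=-\big(\gamma+\ln A+\tfrac12\ln c+\tfrac23\rho\big). \tag{9}$$

**Result 3.** Consider critical bond percolation on $\mathbb Z^d$, either nearest-neighbor with $d$ large enough, or with $d>6$ and a large enough range. Let $b$ be the coordination number. There is a lattice constant $V_0$ with the following property. Put $\ell_t=(t/bV_0)^{1/3}$, and let $S_N^{(K)}(t)$ be the territory averaged over clusters having between $KV_0\ell_t^2$ and $2KV_0\ell_t^2$ sites. Then, for every $N$,

$$\lim_{K\to\infty}\lim_{t\to\infty}\frac{S_N^{(K)}(t)}{V_0\ell_t^2}=\mathcal S_N . \tag{10}$$

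The form of Eq. (2) is thus correct to all orders, with $\mu=1/2$. The narrowness assumption is false, since $\ln H$ has a standard deviation of order $\sqrt{\ln N}$ at the edge of the territory. Using $\langle H\rangle$, as Ref. [1] prescribes, overestimates the main term by the factor $(c/c_a)^{4/3}=(\kappa/\kappa_a)^2>1$. Using $e^{\langle\ln H\rangle}$ repairs the main term, but Eq. (3) still lacks the term $2\rho/3$.

### A heuristic route to the new term

The following argument is not used in the proofs. Write $x=c\xi^v$, and suppose that $-\ln h\approx x+Z\sqrt{\rho x}$ along a given path, with $Z$ a standard Gaussian variable. The path is explored until this quantity reaches $\ln N$, that is, up to

$$x_\times\approx\ln N-Z\sqrt{\rho\ln N}+\rho Z^2/2 .$$

The volume is proportional to $\langle x_\times^\beta\rangle\approx\ln^\beta N\,[1+\beta^2\rho/(2\ln N)]$. This adds $-\beta\rho/2$ to $s_0^{(1)}$, in agreement with Eq. (9).

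## III. ADMITTANCE AND MORTALITY FUNCTION ON THE AGGREGATE

Below, $C$ and $c_1$ are positive constants that may change from line to line and may depend on the order of a moment or expansion.

### A. Reduction to one path

The lattice has $bp^{1-\ell}$ sites at distance $\ell$. The ray shares at least $k\ge1$ bonds with the path to one of them with probability $p^{k-1}/b$. If it shares exactly $k$, the site belongs to the aggregate with probability $p^{\ell-k}$. The mean number of aggregate sites whose path leaves the ray at its $k$th site is therefore $\sigma^2$ for $0<k<\ell$, and $1$ for $k=0$ or $\ell$. Hence

$$S_N(t)=1+\sum_{\ell\ge1}[2+\sigma^2(\ell-1)]\,\big\langle1-(1-h_t)^N\big\rangle_\ell . \tag{11}$$

In $\langle\cdot\rangle_\ell$ the path is open, $k$ is drawn with these weights, and the bonds off the path and the ray are independent. This is the meaning of "typical site" in Result 1.

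Let $T$ be the arrival time at the end of the path. The function $\phi(\mathbf r)=E_{\mathbf r}e^{-\lambda T}$ satisfies $\Delta\phi=\epsilon\phi$ away from the target, where $\Delta$ is the Laplacian of the aggregate and $\epsilon=b(e^\lambda-1)$. It is the potential in a network of unit resistors whose sites are grounded through admittances $\epsilon$. A finite side branch, including the bond that attaches it, has admittance

$$y=\frac{\hat y}{1+\hat y},\quad \hat y=\epsilon+\sum_{\rm daughters}y_i,\qquad\text{or equivalently}\qquad y=\epsilon\,\mathbf 1^{\mathsf T}(1+\epsilon G)^{-1}\mathbf 1. \tag{12}$$

Here $G(\mathbf r,\mathbf r')$ counts the bonds common to the paths from the attachment site to $\mathbf r$ and $\mathbf r'$.

Let $Y_i$ be the admittance at the $i$th site of the path, with the bond to site $i+1$ removed. Then $\phi_{i+1}=(1+Y_i)\phi_i$, and crossing that bond changes $Y_i$ into $Y_i/(1+Y_i)$. Since $Y/(1+sY)$ solves $Y'=-Y^2$, we have exactly

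$$E_0e^{-\lambda T}=e^{-\Phi},\qquad \Phi=\int_0^LY_s\,ds,\qquad \frac{dY_s}{ds}=-Y_s^2+\sum_jy_j\,\delta(s-s_j). \tag{13}$$

Here $L$ is the length of the path and $Y$ starts from zero. The *loads* $y_j$ are the admittances of the path sites, the side branches and the ray.

Equation (13) keeps its form if lengths are measured in units of $a$ bonds and admittances in units of $1/a$. We adopt these units, and measure mass (number of sites) in units of $V_0a^2$ and time in units of $bV_0a^3$. Then $z=V_0a^3\epsilon$ is the Laplace variable of the rescaled time, up to a factor $1+O(a^{-3})$.

### B. The scaling limit

An interior site of the path carries $\sigma^2$ branches on average. Each is a critical Galton–Watson tree with offspring variance $\sigma^2$, and has $M$ sites with probability asymptotic to $(2\pi\sigma^2)^{-1/2}M^{-3/2}$. Given $M$, its depth-first height profile divided by $2\sqrt M/\sigma$ converges uniformly in law to the standard Brownian excursion [11].

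As $a\to\infty$, the branches therefore converge to a Poisson process of intensity $ds\,\Pi(de)$. Under $\Pi$ the mass $\zeta$ has density $\pi^{-1/2}\zeta^{-3/2}$, and the profile $e$ is $\sqrt2$ times a Brownian excursion of duration $\zeta$. The kernel $G$ converges uniformly to the positive semidefinite kernel $G_e(\tau,\tau')=\min_{[\tau,\tau']}e$. By Eq. (12), the load converges to

$$y_e(z)=z\int_0^\zeta\big[(1+zG_e)^{-1}1\big](\tau)\,d\tau\ \le\ z\zeta . \tag{14}$$

By the spectral theorem, the loads are complete Bernstein functions [12], i.e., they have the form

$$F(z)=\alpha z+\int_{[0,\infty)}\frac z{z+u}\,\nu(du),\qquad \alpha\ge0,\ \nu\ge0. \tag{15}$$

This class is closed under sums, pointwise limits and the map $F\mapsto F/(1+sF)$, so it contains $Y_s$ and $\Phi$.

We need three estimates for fixed $z>0$. They hold in the limit and, uniformly in large $a$, on the lattice.

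(i) If two solutions of Eq. (13) have the same loads after $s_0$, their difference obeys $D'=-(Y+\tilde Y)D$. Thus

$$|D_s|\le\frac{|D_{s_0}|}{1+(s-s_0)|D_{s_0}|}\le\frac1{s-s_0}. \tag{16}$$

An extra load $y$ therefore raises the integral of $Y$ over a length $L$ by an amount between $0$ and $\ln(1+Ly)$. Also, the solution $Y^{[R]}_s$ started from zero at $s-R$ is within $1/R$ of $Y_s$. On the whole line this defines a stationary solution $Y^{\rm st}=\lim_RY^{[R]}$. The load of the ray converges to an independent copy $y_\infty$ of $Y^{\rm st}_0$.

(ii) Remove the loads after $s-1$ and restore them one at a time. By (i),

$$Y_s\le1+\sum_{s-1<s_j\le s}y_j,\qquad \int_s^{s+1}Y\le\ln2+\sum_{|s_j-s|\le1}\ln(1+y_j). \tag{17}$$

Since $y\le z\zeta$, the last sum has moments of all orders. This includes the ray, whose load is controlled by the first inequality.

(iii) Fix a small $\delta>0$. A unit interval whose first half contains a load larger than $\delta$ contributes at least $\ln(1+\delta/2)$ to $\int Y$. These events are independent and have probability bounded below. Hence, for each $\alpha>0$,

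$$\Big\langle\exp\Big(-\alpha\int_0^LY\Big)\Big\rangle\le Ce^{-c_1L}. \tag{18}$$

The path sites and the branches with $\zeta<\delta$ have a total mean load $O(a^{-1}+\sqrt\delta)$ per unit length. By (i), they are negligible as $a\to\infty$ and then $\delta\to0$. So if $\ell/a\to L$, the function $\Phi$ converges in law to a function $\Phi_L$. It is given by Eq. (13) with the Poisson loads and one extra load $y_\infty$ at a uniform position $U\in[0,L]$.

The intensity $ds\,\Pi$ is invariant when lengths are multiplied by $L$ and masses by $L^2$. Therefore, as random functions,

$$\Phi_L(z)\overset{d}{=}\Phi_1(L^3z),\qquad\text{and}\qquad \langle Y^{\rm st}(z)\rangle=\kappa z^{1/3}. \tag{19}$$

The constant $\kappa$ is identified with that of Eq. (5) in Sec. III E.

We have $\Phi_L(0^+)=0$. By Eqs. (17)–(19), $\Phi_L$ is unbounded and is $o(z)$ at infinity. Thus $e^{-\Phi_L}$ is the Laplace transform of an infinitely divisible law with infinite Lévy measure, whose distribution function $h^{(L)}(t)$ is consequently continuous. Taking $a=\ell_t$ gives the convergence in Result 1, with $H(\xi)=h^{(\xi)}(1)$.

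### C. Fluctuations of $\Phi_L$

Put $W(z)=\Phi_L(z)-\kappa Lz^{1/3}$, $W_j=W^{(j)}(1)$ and $\|W\|=\max_{|z-1|\le1/4}|W(z)|$. We claim that, for $L\ge1$,

$$\langle\|W\|^k\rangle\le CL^{k/2}, \tag{20}$$

$$\langle W_{j_1}\cdots W_{j_k}\rangle=P(L)/L+O(e^{-c_1L}), \tag{21}$$

where $P$ is a polynomial of degree at most $1+k/2$ that depends on the indices.

For $|z-1|\le1/2$, Eq. (15) gives $|\arg F(z)|\le\pi/6$, $\operatorname{Re}F(z)\ge F(1)/2$ and $|F(z)|\le3F(1)$. In (i) we then have $\operatorname{Re}(Y+\tilde Y)\ge|D|/2$, so that $|D_{s_0+1}|\le2$. At later positions, $|D_s|\le2\exp[-\frac12\int_{s_0+1}^sY(1)]$. Equation (18) yields

$$\langle|D_s|^k\rangle\le Ce^{-c_1(s-s_0)},\qquad s\ge s_0+1. \tag{22}$$

*Proof of Eq. (20).* By Eqs. (17) and (22), starting from zero and inserting the ray change $\int Y$ by amounts with bounded moments. So we may use

$$Y^{\rm st}=Y^{[1]}+\sum_{R\ge1}\big(Y^{[R+1]}-Y^{[R]}\big).$$

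The integrals of the $R$th term over unit intervals have moments exponentially small in $R$, and they split into $R+2$ families of independent variables. By the Marcinkiewicz–Zygmund inequality, their centered sum has $k$-norm $O[(R+2)\sqrt L\,e^{-c_1R}]$. The term $Y^{[1]}$ is treated in the same way. Summing over $R$ and applying Cauchy's formula on $|z-1|=1/2$ gives Eq. (20).

*Proof of Eq. (21).* Replace $Y_s$ by the solution started from zero at $\max(0,s-R)$. By Eq. (22) and the Cauchy and Hölder inequalities, this changes $L\langle W_{j_1}\cdots W_{j_k}\rangle$ by $O(L^{k+1}e^{-c_1R})$.

The modified quantity is an integral over $U$ and $k$ further points of $[0,L]$. These points cut the interval into $k+2$ gaps. For a given ordering of the points, the integrand depends on each gap length $d$ only through $\min(d,R)$.

Let $L>(k+2)R$, and fix which gaps exceed $R$; there are $i\ge1$ of them. Integration over these gaps produces the factor $(L-iR-\sum d)^{i-1}/(i-1)!$, where the sum runs over the short gaps. The modified quantity is therefore exactly a polynomial $P_R(L)$ of degree at most $k+1$.

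Comparing $P_R$ and $P_{R+1}$ on a unit interval just beyond $(k+2)(R+1)$ shows that their coefficients differ by an amount exponentially small in $R$. Thus $P_R$ converges exponentially fast to a polynomial $P$. Taking $R=\lfloor L/(k+3)\rfloor$ gives Eq. (21), and Eq. (20) bounds the degree.

In particular, there are constants $m_0$ and $\Sigma_{ij}$ such that

$$\langle W_0\rangle\to m_0,\qquad\langle W_iW_j\rangle=\Sigma_{ij}L+O(1),\qquad\Sigma_{01}=\Sigma_{00}/6 . \tag{23}$$

For the last equality, Eq. (19) gives $\langle W(z)^2\rangle/L\to\Sigma_{00}z^{1/3}$ for real $z$. These analytic functions are uniformly bounded near $z=1$, so their derivatives also converge.

### D. Laplace inversion on a given aggregate

Fix the aggregate and $z>0$. Put $t=\Phi_L'(z)$, $B=-z^2\Phi_L''(z)$ and $r_j=z^j\Phi_L^{(j)}(z)/B$. Equation (15) implies $|r_j|\le j!/2$ for $j\ge2$. We claim that, for large $B$,

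$$-\ln h^{(L)}(t)=\Phi_L(z)-zt+\tfrac12\ln(2\pi B)+\sum_{k=1}^{J-1}\frac{Q_k(r_3,\dots,r_{2k+2})}{B^{k}}+O(B^{-J}). \tag{24}$$

The $Q_k$ are fixed polynomials, and the error constant depends only on $J$.

To see this, write $h^{(L)}(t)=(2\pi i)^{-1}\int e^{z't-\Phi_L(z')}dz'/z'$ with $z'=z+w$. By Eq. (15), the exponent exceeds its value at $w=0$ by

$$\int\frac u{(z+u)^2}\,\frac{w^2}{z+u+w}\,\nu(du).$$

Let $w=z\eta e^{\pm i\vartheta}$ with $\eta>0$ and $\pi/2\le\vartheta\le2\pi/3$. Then

$$\operatorname{Re}\frac{w^2}{z+u+w}=\frac{|w|^2[(z+u)\cos2\vartheta+|w|\cos\vartheta]}{|z+u+w|^2}\le-\frac{|\cos\vartheta|\,z^2\eta^2}{(z+u)(1+\eta)}.$$

Since $B=2z^2\int u(z+u)^{-3}\nu(du)$, the real part of the excess is at most $-\frac12B|\cos\vartheta|\,\eta^2/(1+\eta)$.

We may therefore turn the contour onto the rays $\vartheta=2\pi/3$. There the part $\eta>B^{-2/5}$ is smaller than any power of $1/B$. On the remaining part the excess is $B[(w/z)^2/2-\sum_{j\ge3}r_j(w/z)^j/j!]$, whose coefficients are bounded independently of the aggregate. Termwise Gaussian integration gives Eq. (24).

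### E. The constants

Set $z=1$ and define

$$2\Psi(q)=\int(1-e^{-qy_e})\,\Pi(de),\qquad f(q)=\langle e^{-qY^{\rm st}}\rangle .$$

Equation (14) gives $0\le\Psi\le\sqrt q$. Equations for such transforms are a classical tool for random resistor networks [13] and for chains with Lévy disorder [14]. We derive the ones needed here.

For a lattice branch, $\psi=\langle1-e^{-qy}\rangle\sim\Psi/(V_0a)$. We compute $V_0a^2\langle e^{-qy}-e^{-q\hat y}\rangle$ in two ways. First, Eq. (12) gives

$$\langle e^{-q\hat y}\rangle=e^{-q/(V_0a^2)}(1-p\psi)^{b-1},$$

and expansion to second order shows that the limit is $q-\Psi^2$. Second, $\hat y=y+y^2/(a-y)$, and $a(e^{-qy}-e^{-q\hat y})$ is bounded by $C\min(y^2,1)$. So the limit is also $\frac12\int qy_e^2e^{-qy_e}\Pi(de)=-q\Psi''$. This proves the first equation in (4).

It follows that $-\Psi''\le1$, so $\int y_e^2\,\Pi(de)<\infty$. By Eq. (17), $Y^{\rm st}$ has a finite second moment.

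By Eq. (13), $e^{-qY_s}$ evolves in the mean under the operator $q\partial_q^2-2\Psi$. Stationarity gives the second equation in (4), and $\langle Y^{\rm st}\rangle=-f'(0)$. For either equation in (4), the modulus of the difference of two solutions is convex, vanishes at $0$ and grows sublinearly. It is therefore zero, which proves uniqueness.

For the variance, let

$$\chi(q)=\int_0^\infty\big\langle(Y^{\rm st}_0-\kappa)\,e^{-qY^{\rm st}_s}\big\rangle\,ds .$$

By Eq. (22), the integrand and its $q$ derivatives decay exponentially in $s$, with $|\chi|\le Cq$ and $|\chi'|\le C$. Integrating the evolution equation gives $q\chi''-2\Psi\chi=f'+\kappa f$. Hence $(f\chi'-\chi f')'=f(f'+\kappa f)/q$. Since $f$ and $qf'$ vanish at infinity,

$$\Sigma_{00}=-2\chi'(0)=2\int_0^\infty f(f'+\kappa f)\frac{dq}q=\tfrac23\kappa\rho . \tag{25}$$

This is the Laplace counterpart of a variance formula of Texier [14].

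The variable $Y^{\rm st}$ is not constant, for otherwise Eq. (4) would make $\Psi$ linear. Thus $f'+\kappa f=-\operatorname{Cov}(Y^{\rm st},e^{-qY^{\rm st}})>0$, and $\rho>0$.

### F. Typical and averaged mortality

Let $x=c\xi^{3/2}$ and $L=3x/(2\kappa)$. By Eq. (19), $H(\xi)$ has the law of $h^{(L)}(\kappa L/3)$. Let $\mathcal G$ be the event $\|W\|\le L^{2/3}$. By Eq. (20), its complement has probability smaller than any power of $1/L$.

On $\mathcal G$ the saddle point is $z=1+O(\|W\|/L)$, and $B=x/3+O(\|W\|)$. Equation (24) gives

$$-\ln H=x+W_0+\frac{9W_1^2}{4\kappa L}+\frac12\ln\frac{2\pi x}3+O\Big(\frac{1+\|W\|}L+\frac{\|W\|^3}{L^2}\Big).$$

The complement of $\mathcal G$ is negligible. Indeed, $h^{(L)}(t)\ge e^{-\Phi_L(z)}-e^{-zt}$, so for $u\ge2$ the event $-\ln h^{(L)}(t)>u$ implies $\Phi_L(u/t)>u/2$. By Eqs. (17) and (19), every moment of $\ln H$ is then polynomially bounded in $L$. Equations (23) and (25) now give the first two relations in Eq. (6), with

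$$\ln A+\tfrac12\ln c=-m_0-\frac{9\Sigma_{11}}{4\kappa}-\frac12\ln\frac{2\pi}3 . \tag{26}$$

For the averaged mortality, set

$$\mathcal Z_L(q)=\Big\langle\exp\Big(-\int_0^LY^{\rm st}-qY_L^{\rm st}\Big)\Big\rangle .$$

Equation (13) gives $\partial_L\mathcal Z=(q\mathcal Z')'-2\Psi\mathcal Z$ with $\mathcal Z_0=f$. With $q=r^2/4$, this is the radial heat equation in the plane, with a nonnegative potential that tends to infinity. The Feynman–Kac formula and the expansion in eigenfunctions give $\mathcal Z_L(0)\sim Ce^{-\kappa_aL}$, with $\kappa_a>0$.

By Eq. (4), $\int(qf'^2+2\Psi f^2)\,dq=-\int ff'\,dq=1/2$. In particular, $f$ is square integrable and is an admissible trial function. Jensen's inequality gives $f>e^{-\kappa q}$, so

$$\kappa_a\le\Big(2\int_0^\infty f^2dq\Big)^{-1}<\kappa .$$

Let $\Phi^0$ be the integral in Eq. (13) with the Poisson loads alone. Both $\Phi_L$ and $\int_0^LY^{\rm st}$ are obtained from it by adding one independent load of mean $\kappa$. By (i), both $\langle e^{-\Phi_L(1)}\rangle$ and $\mathcal Z_L(0)$ lie between $\langle e^{-\Phi^0}\rangle/(1+\kappa L)$ and $\langle e^{-\Phi^0}\rangle$.

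Thus $-\ln\langle e^{-\Phi_1(z)}\rangle\sim\kappa_az^{1/3}$. De Bruijn's Tauberian theorem [15] converts this into $-\ln\langle h^{(1)}(t)\rangle\sim c_at^{-1/2}$ as $t\to0$. This completes the proof of Result 1.

## IV. TERRITORY COVERED ON THE BETHE LATTICE

### A. The asymptotic series

Let $\theta(x)$ be the time at which $h^{(1)}$ first reaches $e^{-x}$. The earliest arrival of $N$ walkers at unit distance has the law of $\theta(X_N)$. Here $X_N=-\ln(1-e^{-\mathcal E/N})$, and $\mathcal E$ is an independent exponential variable of mean one. Since arrival times scale as $\xi^3$,

$$\mathcal S_N\equiv\int_0^\infty2\xi\,\big\langle1-[1-H(\xi)]^N\big\rangle\,d\xi=E\,g(X_N),\qquad g(x)=\langle\theta(x)^{-2/3}\rangle . \tag{27}$$

This identity lets us expand a quantile and average afterwards.

By Markov's inequality and Eqs. (18) and (19), the probability that $\theta(x)\le u$ is at most

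$$e^{x+1}\langle e^{-\Phi_1(1/u)}\rangle\le C\exp(x-c_1u^{-1/3}).$$

All moments of $1/\theta(x)$ are therefore polynomially bounded in $x$, and we may again work on $\mathcal G$, with $L=3x/(2\kappa)$.

Put $F(z)=\Phi_L(z)/L=\kappa z^{1/3}+W(z)/L$. By Eqs. (19) and (24), $\theta(x)$ has the law of $L^{-2}F'(z_*)$, where $z_*$ solves

$$F-zF'+\frac{\ln L+\ln(-2\pi z^2F'')}{2L}+\sum_{k=1}^{J-1}\frac{Q_k}{L^{k+1}(-z^2F'')^k}=\frac{2\kappa}3+O(L^{-J-1}). \tag{28}$$

For $W=0$ and $L=\infty$ the root is $z=1$, and the left side has derivative $2\kappa/9$ there. On $\mathcal G$ we thus have $z_*=1+O(L^{-1/3})$. We may replace $W$ by a Taylor polynomial of fixed high degree, at the cost of an error $O(L^{-J-1})$.

Now apply the analytic implicit function theorem. Up to $O(L^{-J-1})$, the quantity $F'(z_*)^{-2/3}$ is a polynomial, with nonrandom coefficients, in $(\ln L)/L$, $1/L$ and finitely many of the $W_j/L$.

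By Eq. (21), a product of $k\ge1$ factors $W_j/L$ averages to a polynomial in $1/L$ without constant term, up to an exponentially small error. Each logarithm comes with its own factor $1/L$. Hence, for every $J$,

$$g(x)=\Big(\frac xc\Big)^{4/3}\Big[1+\sum_{n=1}^Jx^{-n}\sum_{m=0}^ng_{nm}\ln^mx+O\Big(\frac{\ln^{J+1}x}{x^{J+1}}\Big)\Big]. \tag{29}$$

To find the first order, replace the terms after $F-zF'$ on the left of Eq. (28) by the constant $\delta=\ln(2\pi x/3)/(2L)$. This changes $g$ by a relative amount $o(1/x)$. The equation then says that $F'(z_*)$ is the stationary value of $[F(z)+\delta-2\kappa/3]/z$. Expanding about $z=1$ to second order in $W$ gives

$$\frac3\kappa F'(z_*)=1+\frac2x\Big(W_0+\frac12\ln\frac{2\pi x}3\Big)+\frac3{x^2}(W_1-W_0)^2+\cdots .$$

The omitted terms are $o(1/x)$ in every moment. We raise this to the power $-2/3$ and use Eq. (23), which gives $\langle(W_1-W_0)^2\rangle\sim(\Sigma_{11}+\frac23\Sigma_{00})L$. The result is

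$$g(x)=\Big(\frac xc\Big)^{4/3}\Big[1+\frac4{3x}\Big(-m_0-\frac12\ln\frac{2\pi x}3-\frac{9\Sigma_{11}}{4\kappa}+\frac{\Sigma_{00}}\kappa\Big)+o(1/x)\Big].$$

By Eqs. (25) and (26), the expression multiplying $4/(3x)$ equals $\ln A+\frac12\ln c-\frac12\ln x+\frac23\rho$.

Finally, $X_N=\ln N-\ln\mathcal E+O(\mathcal E/N)$. The event $|\ln\mathcal E|>\sqrt{\ln N}$ contributes less than any power of $1/\ln N$ to Eq. (27). On its complement we expand Eq. (29) in powers of $\ln\mathcal E/\ln N$. All moments of $\ln\mathcal E$ are finite, and $E(-\ln\mathcal E)=\gamma$. This gives Eqs. (8) and (9).

### B. Uniformity in $N$

To prove Eq. (7) it suffices, by passing to subsequences, to treat fixed $N$ and $N\to\infty$ separately. Put $\Lambda=\ln(N+1)$ and $a=\ell_t/\Lambda^{1/3}$, which tends to infinity. The rescaled observation time is then $\Lambda$. Markov's inequality and Eq. (18) give

$$\big\langle1-(1-h_t)^N\big\rangle_\ell\le N\langle h_t\rangle_\ell\le Ce^{2\Lambda-c_1\ell/a}. \tag{30}$$

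For fixed $N$, dominated convergence in Eq. (11) yields Eq. (7), with $\mathcal S_N$ given by Eq. (27).

Now let $N\to\infty$ and $L=\ell/a\sim r\Lambda$. We claim that the lattice function satisfies $\Phi(z)/L\to\kappa z^{1/3}$ in probability.

By (i), the ray and the modified loads at the origin and at site $k$ contribute $o(L)$. Replacing $Y$ by $Y^{[R]}$ changes $\Phi/L$ by at most $1/R$. The integrals of $Y^{[R]}$ over unit intervals have a finite range of dependence and, by Eq. (17), uniformly bounded moments. Their means converge to the continuum value, which is within $1/R$ of $\kappa z^{1/3}$. Chebyshev's inequality, followed by $R\to\infty$, proves the claim.

The Gärtner–Ellis theorem [16], applied along almost surely convergent subsequences, now gives

$$-\Lambda^{-1}\ln h_t\ \to\ \sup_{z>0}\,(r\kappa z^{1/3}-z)=cr^{3/2}$$

in probability. Thus $\langle1-(1-h_t)^N\rangle_\ell$ tends to $1$ for $r<c^{-2/3}$ and to $0$ for $r>c^{-2/3}$. Equations (11) and (30) give

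$$S_N(t)\sim V_0a^2\Lambda^2c^{-4/3}=V_0\ell_t^2(\Lambda/c)^{4/3}.$$

By Eq. (8), this is again Eq. (7). Result 2 is proved.

## V. TERRITORY COVERED ON HIGH-DIMENSIONAL LATTICES

We use a theorem of Blanc-Renaudie and Hutchcroft (Theorems 1.6 and 6.1 of Ref. [8]; see also Theorem 2.1 and Corollary 3.1 of Ref. [9]). In our normalization it reads as follows. For each lattice in Result 3 there is a constant $V_0$ with this property. Give the cluster of the origin the metric $\mathcal R/a$, where $\mathcal R$ is the effective resistance, and give each site the mass $1/(V_0a^2)$. Conditioned on having total mass in $[K,2K]$, the cluster converges in law as $a\to\infty$, in the rooted Gromov–Hausdorff–Prokhorov topology. The limit is the tree coded by an excursion with law $\Pi(\,\cdot\mid K\le\zeta\le2K)$.

On any finite cluster, the equation $\Delta\phi=\epsilon\phi$ for the target $\mathbf r$ is solved by

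$$\phi=(1+\epsilon G_{\mathbf r})^{-1}\mathbf 1,\qquad G_{\mathbf r}(\mathbf r',\mathbf r'')=\tfrac12\big[\mathcal R(\mathbf r,\mathbf r')+\mathcal R(\mathbf r,\mathbf r'')-\mathcal R(\mathbf r',\mathbf r'')\big].$$

Take $a=\ell_t$ and choose $\mathbf r$ uniformly. For small $z$, the Neumann series of $\phi(0)$ converges term by term under the above convergence. Hence the law of the rescaled arrival time converges too. On the limiting tree, eliminating the side branches puts $\phi(0)$ in the form of Eq. (13).

Bismut's decomposition [17] describes $\Pi$ with a point chosen according to mass. The distance $\xi$ of the point has measure $2\,d\xi$, and the branches along the path to it are Poisson with intensity $ds\,\Pi$. Let $M_\xi$ be their total mass and $\tau_N$ the earliest of the $N$ arrival times. By scaling, $\tau_N=1$ has probability zero for almost every $\xi$. Since the rescaled territory is at most $2K$, bounded convergence gives

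$$\lim_{t\to\infty}\frac{S_N^{(K)}(t)}{V_0\ell_t^2}=\int_0^\infty2\,d\xi\ \frac{\operatorname{Prob}(\tau_N\le1,\ K\le M_\xi\le2K)}{\Pi(K\le\zeta\le2K)}. \tag{31}$$

Let $K\to\infty$. The event $K\le M_\xi\le2K$ has probability asymptotic to $\xi\,\Pi(K\le\zeta\le2K)$. As for any stable subordinator, it is realized by one large branch at a uniform position, the other branches being asymptotically unconditioned.

Apply Bismut's decomposition to the large branch, of mass $M$. The first $R$ units of its marked path have density $(1-M_R/M)^{-1/2}\,\mathbf 1_{M_R<M}$ with respect to the unconditioned Poisson law, and this density tends to $1$. By Eq. (16), the load of the branch therefore converges in law to $y_\infty$. The ratio in Eq. (31) thus tends to $\xi\langle1-[1-H(\xi)]^N\rangle$.

It remains to dominate this ratio. If $M_\xi\ge K$, one of the $\lceil\xi\rceil$ unit intervals carries a mass of at least $K/\lceil\xi\rceil$. For each interval this has probability at most $C(\lceil\xi\rceil/K)^{1/2}$. Applying (iii) to the other intervals bounds the ratio by $CN(1+\xi)^{3/2}e^{-c_1\xi}$, uniformly in $K$. Dominated convergence and Eq. (27) prove Result 3.

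## VI. SUMMARY

On the Bethe-lattice aggregate, the territory covered by $N$ walkers is $V_0\ell_t^2\mathcal S_N$ to leading order whenever $t\gg\ln N$. The sequence $\mathcal S_N$ has an asymptotic series to all orders of the form conjectured in Ref. [1], and it also describes large critical clusters in high dimensions.

Using the chemical distance does not remove the fluctuations of the disorder. They make the typical decay constant $c$, which sets the territory, strictly larger than the averaged one $c_a$. They also add the term $2\rho/3$ to the first correction. Equations (4) and (5) determine $c$ and $\rho$, while the amplitude $A$ is characterized by Eqs. (6) and (26).

Two limitations should be stated. The error in Eq. (7) is not quantified, so the corrective terms are established with $t\to\infty$ taken first. Also, the proofs rely on the large-scale tree structure and do not cover two-dimensional percolation. There, the addition of $-\beta\rho/2$ to $s_0^{(1)}$ is a conjecture, which could be tested by measuring the mean and variance of $\ln h_t$.
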